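\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Universal mixing on connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is universal mixing if its edges can be weighted so that the continuous-time quantum walk from any given vertex attains any given probability distribution. We prove that every connected graph is universal mixing, which settles a problem of Carlson, Ford, Harris, Rosen, Tamon and Wrobel. If a potential is also allowed, we show that any state on a connected graph can be carried exactly to any other by a time-independent Hamiltonian. In particular, Kay's state generation problem for spin chains always has a solution.
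\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite simple graph on a set $V$ of $n$ vertices. A matrix $B$ indexed by $V$ is {\it supported on $X$} if $B_{ab}=0$ whenever $a$ and $b$ are distinct and not adjacent. A {\it Hamiltonian} on $X$ will mean a real symmetric matrix supported on $X$ whose off-diagonal entries are nonnegative. These entries are the edge weights, and the diagonal is the potential. A Hamiltonian with zero diagonal is a {\it weighted adjacency matrix}. A {\it state} is a unit vector in $\C^V$, and $\ee_a$ is the standard basis vector of the vertex $a$. In the continuous-time quantum walk with Hamiltonian $H$, a state $x$ evolves in time $t$ to $y=\exp(-itH)x$, and a measurement then returns the vertex $a$ with probability $|y_a|^2$. Since the weights can be rescaled, we shall take $t=1$.

Following Carlson, Ford, Harris, Rosen, Tamon and Wrobel \cite{CFHRTW}, we call $X$ (instantaneous) {\it universal mixing} if, for every vertex $v$ and every probability distribution $p$ on $V$, there is a weighted adjacency matrix $A$ of $X$ such that
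\begin{equation}\label{mixing}
|\exp(-iA)_{av}|^2=p_a\qquad\text{for all } a\in V.
\end{equation}
They posed the problem of characterizing the graphs with this property, and proved that complete multipartite graphs, including stars, have it. Their method collapses the graph onto a weighted path with three vertices, and it leaves open even the paths with four or more vertices. Our first result gives the characterization, since a disconnected graph is clearly not universal mixing.

\begin{theorem}\label{universal}
Every connected graph is universal mixing.
\end{theorem}

A related problem was posed by Kay \cite[Problem 1]{K1}: given a state $y$ on a path, find couplings and a potential under which some vertex evolves to $y$. Kay showed that states with real amplitudes and no two consecutive zeros can be generated to arbitrary accuracy, and inferred by continuity that exact solutions exist for them. In that construction, complex amplitudes require additional phase gates. Several families of real states with long runs of zeros were treated in \cite{K2}. Moradi and Karimipour \cite{MK} generate all states exactly, using a quasi-one-dimensional chain and gates applied during the evolution. We show that no gates and no restrictions on the target are needed. Moreover the initial state can be arbitrary, and the path can be replaced by any connected graph.

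\begin{theorem}\label{transfer}
Let $X$ be a connected graph on $n\geq 2$ vertices.
\begin{enumerate}
\item For any unit vectors $x,y\in\C^V$ there is a Hamiltonian $H$ on $X$ such that $\exp(-iH)x=y$.
\item For any unit vectors $x,y\in\R^V$ there is a real skew-symmetric matrix $K$ supported on $X$ such that $\exp(K)x=y$.
\end{enumerate}
The entries of $H$ and $K$ can be bounded in absolute value by a constant depending only on $n$.
\end{theorem}

Theorem~\ref{universal} will be deduced from part (2). When $X$ is a tree there is no parameter to spare in either part: $H$ has $2n-1$ free entries and $K$ has $n-1$, and these are the dimensions of the unit spheres in $\C^V$ and $\R^V$.

Transfer from $x$ to $y$ imposes one condition on the eigenvectors and another on the eigenvalues. The first is that the projections of $x$ and $y$ onto each eigenspace agree up to a phase. This is {\it strong cospectrality}, studied for vertices in \cite{GS} and for real states in \cite{GKM}, and arranging it is identified in \cite{K2} as the main difficulty. The second is that the eigenvalues produce the correct phases. In Sections~\ref{degsection} and \ref{scsection} we prove that on a tree the first condition can be met with {\it any} prescribed simple spectrum. In Section~\ref{pstsection} we use this freedom to meet the second condition, and prove both theorems. Section~\ref{possection} shows that the weights in Theorem~\ref{universal} can usually be taken strictly positive. The proofs are existence proofs, and we do not estimate the constant in Theorem~\ref{transfer}.

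\section{Notation and background results}

We write $\TT$ for the unit circle in $\C=\R^2$, and
\begin{equation*}
\Delta_r=\{\lambda\in\R^r : \lambda_1>\lambda_2>\cdots>\lambda_r>0\}.
\end{equation*}
Vectors carry the Euclidean norm and matrices the operator norm. We begin with three standard facts about trees.

\begin{lemma}\label{gauge}
Let $B$ be a Hermitian matrix with zero diagonal, supported on a tree. There is a diagonal unitary matrix $D$ such that $(DBD^{-1})_{ab}=|B_{ab}|$ for all $a,b$.
\end{lemma}
\begin{proof}
Root the tree and choose the entries of $D$ in order of distance from the root. If $b$ is a child of $a$, choose $D_{bb}$ so that $D_{aa}B_{ab}D_{bb}^{-1}=|B_{ab}|$.
\end{proof}

\begin{lemma}\label{matching}
A tree with at least two vertices has a maximum matching for which every uncovered vertex is a leaf.
\end{lemma}
\begin{proof}
Root the tree, and choose a maximum matching for which the sum of the depths of the uncovered vertices is largest. Suppose that an uncovered vertex $a$ is not a leaf. Then $a$ has a child $b$, and by maximality $b$ is matched to one of its own children $c$. Replacing $bc$ by $ab$ increases the sum, a contradiction.
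\end{proof}

\begin{lemma}\label{charpoly}
Let $A$ be a real symmetric matrix with zero diagonal, supported on a tree whose maximum matchings have $q$ edges. Suppose that $A$ is nonzero on every edge of some maximum matching. Then the nonzero eigenvalues of $A$, with multiplicity, have the form $\pm\lambda_1,\dots,\pm\lambda_q$, and
\begin{equation*}
\prod_{k=1}^q\lambda_k^2=\sum_{\mu}\prod_{ab\in\mu}A_{ab}^2,
\end{equation*}
where $\mu$ runs over the maximum matchings.
\end{lemma}
\begin{proof}
As a tree has no cycles, only products of disjoint transpositions contribute to the expansion of $\det(\xi I-A)$. If the tree has $n$ vertices, this gives
\begin{equation*}
\det(\xi I-A)=\sum_\mu(-1)^{|\mu|}\,\xi^{n-2|\mu|}\prod_{ab\in\mu}A_{ab}^2,
\end{equation*}
summed over all matchings. Both assertions follow.
\end{proof}

Our main tool is the Brouwer degree. A continuous map is {\it proper} if the preimage of every compact set is compact. For the following theorem, see \cite[IV.5 and VIII.4]{Do}.

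\begin{theorem}\label{degree}
Let $U$ and $\Omega$ be open subsets of the same Euclidean space, with $\Omega$ connected. Each proper map $\Phi\colon U\to\Omega$ has a degree $\deg\Phi\in\Z$, with the following properties.
\begin{enumerate}
\item[(a)] If $\deg\Phi\neq0$, then $\Phi$ is surjective.
\item[(b)] If $(u,s)\mapsto\Phi_s(u)$ is a proper map $U\times[0,1]\to\Omega$, then $\deg\Phi_0=\deg\Phi_1$.
\item[(c)] Suppose that a point of $\Omega$ has finitely many preimages, and that near each of them $\Phi$ is smooth with nonzero Jacobian determinant. Then $\deg\Phi$ is the sum of the signs of these determinants.\qed
\end{enumerate}
\end{theorem}

A subset of a Euclidean space is {\it semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. A map is semialgebraic if its graph is. Parts (a), (b) and (c) of the next theorem can be found in Chapters 2, 6 and 3 of \cite{vdD}, respectively.

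\begin{theorem}\label{semialg}
Let $Z\subseteq\R^k\times\R^l$ be semialgebraic, and let $Y$ be its projection to $\R^k$.
\begin{enumerate}
\item[(a)] The set $Y$ is semialgebraic.
\item[(b)] There is a semialgebraic map $f\colon Y\to\R^l$ whose graph lies in $Z$.
\item[(c)] For any semialgebraic map $f$ on $Y$, there is a finite partition of $Y$ into semialgebraic sets such that the restriction of $f$ to each is continuous.\qed
\end{enumerate}
\end{theorem}

\section{An inverse eigenvalue problem}\label{degsection}

In this section we prove a result on families of matrices that will serve for both parts of Theorem~\ref{transfer}. Degree theory was applied to inverse eigenvalue problems by Friedland \cite{F}. To handle the constraint that the weights are nonnegative, we split a real variable into its positive and negative parts, a device familiar from complementarity problems \cite{R}.

Let $S$ be a tree with vertex set $\{1,\dots,r\}$ and edge set $F$, and let $V_1,\dots,V_r$ be a partition of $V$. For a set $C$ of vertices of $S$, put $V_C=\bigcup_{j\in C}V_j$. For $w\in[0,\infty)^F$, let $S_w$ be the spanning forest of $S$ formed by the edges $e$ with $w_e>0$.

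Consider a continuous family of real symmetric positive semidefinite matrices $M(h,w)$, with rows and columns indexed by $V$, where
\begin{equation*}
(h,w)\in(0,\infty)^r\times[0,\infty)^F.
\end{equation*}
We call the family {\it admissible} if there are a positive integer $m$ and positive constants $c_1,\dots,c_r$ for which the following conditions hold.
\begin{enumerate}
\item[(A1)] $M(h,w)$ is block diagonal, with one block on $V_C$ for each component $C$ of $S_w$. The nonzero eigenvalues of this block, listed with multiplicity, consist of $|C|$ numbers, not necessarily distinct, each repeated $m$ times.
\item[(A2)] The nonzero eigenvalue of the block of $M(h,0)$ on $V_j$ is $c_jh_j$.
\item[(A3)] Let $\lambda(h,w)=(\lambda_1,\dots,\lambda_r)$ list the numbers in (A1), over all components, in nonincreasing order. Then $(h,w)\mapsto\lambda(h,w)$ is a proper map into $(0,\infty)^r$.
\end{enumerate}
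Let $P_0=P_0(h,w)$ be the orthogonal projector onto the kernel of $M(h,w)$. When $\lambda(h,w)\in\Delta_r$, let $P_k=P_k(h,w)$ be the orthogonal projector onto the $\lambda_k$-eigenspace, for $1\le k\le r$. It has rank $m$ and depends continuously on $(h,w)$.

\begin{theorem}\label{inverse}
Let $M(h,w)$ be an admissible family. Let $R$ be a real symmetric matrix such that $\tr R=0$ and $P_0RP_0=0$ for all $(h,w)$. Then for every $\lambda\in\Delta_r$ there is a pair $(h,w)$ such that
\begin{equation*}
\lambda(h,w)=\lambda\qquad\text{and}\qquad \tr(RP_k)=0\quad(1\le k\le r).
\end{equation*}
\end{theorem}

The rest of this section contains the proof. After rescaling the $h_j$, we may assume that every $c_j$ is $1$. Let $W$ be the space of vectors in $\R^r$ whose entries sum to zero. Define $\rho\in W$ by
\begin{equation*}
\rho_j=\sum_{a\in V_j}R_{aa}.
\end{equation*}
For each $e\in F$, the sums of $\rho$ over the two components of $S-e$ add up to zero. Choose a component $C_e$ on which the sum is nonnegative, and let $\nu_e$ be the orthogonal projection onto $W$ of the characteristic vector of $C_e$. Then
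\begin{equation}\label{cuts}
\langle\nu_e,\rho\rangle\ge0.
\end{equation}
If $e$ has ends $j\in C_e$ and $j'\notin C_e$, write $\partial_eg=g_j-g_{j'}$ for $g\in\R^r$. We have $\partial_e\nu_e=1$, and $\partial_e\nu_f=0$ for $f\ne e$. As $|F|=r-1$, the vectors $\nu_e$ form a basis of $W$, in which the coordinates of $g$ are the numbers $\partial_eg$. We use this basis to identify $W$ with $\R^F$.

For $t\in\R^F$ put $t_e^{\pm}=\max(\pm t_e,0)$, and define the open set
\begin{equation*}
U=\{(h,t)\in(0,\infty)^r\times\R^F : \lambda(h,t^+)\in\Delta_r\}.
\end{equation*}
At a point $(h,t)\in U$ we evaluate $M$, $\lambda$ and the $P_k$ at $(h,t^+)$. We also set
\begin{equation*}
g=\sum_{e\in F}t_e^-\nu_e,
\end{equation*}
and let $G$ be the diagonal matrix with $G_{aa}=g_j$ for $a\in V_j$. Finally, we define continuous maps $\gamma,\sigma\colon U\to\R^r$ by
\begin{equation*}
\gamma_k=\frac1m\tr(GP_k),\qquad \sigma_k=\tr(RP_k).
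\end{equation*}

\begin{lemma}\label{acute}
At every point of $U$, the vector $\gamma$ is a rearrangement of $g$, both $\gamma$ and $\sigma$ lie in $W$, and $\langle\gamma,\sigma\rangle\ge0$.
\end{lemma}
\begin{proof}
If $t_e^+>0$, then $\partial_eg=t_e^-=0$. So $g$ is constant on each component $C$ of $S_{t^+}$, and $G$ is scalar on each block of $M$. In particular $G$ commutes with $P_0$.

The $\lambda_k$ are distinct. By (A1), each of $P_1,\dots,P_r$ is therefore supported in a single block $V_C$, and exactly $|C|$ of them are supported in that block. For these $k$, the number $\gamma_k$ is the value of $g$ on $C$, and $GP_k=\gamma_kP_k$. Hence $\gamma$ is a rearrangement of $g$, so it lies in $W$.

The hypothesis $P_0RP_0=0$ gives $\tr(RP_0)=0$ and $\tr(RGP_0)=\tr(P_0RP_0G)=0$. Thus $\sum_k\sigma_k=\tr R=0$, and
\begin{equation*}
\langle\gamma,\sigma\rangle=\sum_{k=1}^r\tr(RGP_k)=\tr(RG)=\langle g,\rho\rangle=\sum_{e\in F}t_e^-\langle\nu_e,\rho\rangle.
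\end{equation*}
The last sum is nonnegative by \eqref{cuts}.
\end{proof}

For $0\le s\le1$ we can now define
\begin{equation*}
\Phi_s\colon U\to\Delta_r\times W,\qquad \Phi_s(h,t)=(\lambda,\ \gamma+s\sigma).
\end{equation*}
The domain and the target are open subsets of $\R^r\times\R^F$, and the target is convex.

\begin{lemma}\label{proper}
The homotopy $\Phi\colon U\times[0,1]\to\Delta_r\times W$ is proper.
\end{lemma}
\begin{proof}
Take a sequence of points $(h,t,s)$ whose images converge in $\Delta_r\times W$. We must find a subsequence that converges in $U\times[0,1]$. By (A3), the pairs $(h,t^+)$ stay in a compact subset of $(0,\infty)^r\times[0,\infty)^F$. Since $|\sigma_k|\le m\|R\|$, the vectors $\gamma$ are bounded. By Lemma~\ref{acute}, so are the vectors $g$, and hence so are their coordinates $t_e^-$. Therefore a subsequence converges in $(0,\infty)^r\times\R^F\times[0,1]$. By continuity, the value of $\lambda$ at the limit lies in $\Delta_r$, so the limit belongs to $U\times[0,1]$.
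\end{proof}

\begin{lemma}\label{count}
The degree of $\Phi_0$ is nonzero.
\end{lemma}
\begin{proof}
Fix $\lambda\in\Delta_r$ and a vector $\beta\in W$ with distinct entries, and suppose that $\Phi_0(h,t)=(\lambda,\beta)$. By Lemma~\ref{acute} the entries of $g$ are distinct, so $t_e^-=\partial_eg\neq0$ for all $e$. Thus every $t_e$ is negative.

On the open subset of $U$ where every $t_e$ is negative, we have $t^+=0$ and $g=-\sum_et_e\nu_e$. There (A2) gives
\begin{equation}\label{linear}
\Phi_0(h,t)=(\Pi h,\Pi g),
\end{equation}
where $\Pi$ is the permutation matrix that sorts $h$ into decreasing order. This matrix is locally constant.

It follows that the preimages of $(\lambda,\beta)$ correspond to the permutation matrices $\Pi$ such that $\partial_e(\Pi^{-1}\beta)>0$ for all $e\in F$. To see that one exists, direct each edge $e$ away from $C_e$. An orientation of a tree is acyclic, so the entries of $\beta$ can be assigned to the vertices in such a way that they decrease along every directed edge.

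Now $\Pi$ fixes the all-ones vector and preserves its orthogonal complement $W$. Its determinants on $\R^r$ and on $W$ are therefore equal, and their product is $1$. So the map \eqref{linear} has Jacobian determinant $(-1)^{r-1}$ at every preimage, and the lemma follows from Theorem~\ref{degree}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
By Lemmas~\ref{proper} and \ref{count} and Theorem~\ref{degree}, the map $\Phi_1$ is surjective. Choose $(h,t)$ with $\Phi_1(h,t)=(\lambda,0)$. Then $\gamma=-\sigma$, and Lemma~\ref{acute} gives
\begin{equation*}
0\le\langle\gamma,\sigma\rangle=-\|\sigma\|^2.
\end{equation*}
Hence $\sigma=0$, and $(h,t^+)$ is the required pair.
\end{proof}

\section{Strongly cospectral states in weighted trees}\label{scsection}

Throughout this section $T$ is a tree with vertex set $V$, and $n=|V|\ge2$.

\subsection{Symmetric matrices}
Any $n$ distinct real numbers are the eigenvalues of a symmetric matrix whose graph is $T$ \cite{Du}. We show that, when zero weights are permitted, two given states can be made strongly cospectral at the same time.

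\begin{theorem}\label{scsym}
Let $x,y\in\C^V$ be unit vectors and let $\lambda_1>\cdots>\lambda_n$ be real numbers. There are a Hamiltonian $H$ on $T$ and an orthonormal basis $u_1,\dots,u_n$ of $\R^V$ such that
\begin{equation*}
Hu_k=\lambda_ku_k\quad\text{and}\quad|u_k^Tx|=|u_k^Ty|\qquad(1\le k\le n).
\end{equation*}
\end{theorem}
\begin{proof}
Take $S=T$ and $r=n$, with each $V_j$ a single vertex. Let $H(h,w)$ be the Hamiltonian with diagonal entries $\log h_j$ and edge weights $w_e$, and put $M(h,w)=\exp H(h,w)$. Conditions (A1) and (A2) hold with $m=1$ and $c_j=1$. If the eigenvalues of $M$ lie in a compact subset of $(0,\infty)$, then $\|H\|$ is bounded, and so are the numbers $\log h_j$ and $w_e$. This gives (A3).

Here $P_0=0$, and $R=\operatorname{Re}(xx^*-yy^*)$ is real symmetric with trace zero. Apply Theorem~\ref{inverse} to the point $(\exp\lambda_1,\dots,\exp\lambda_n)$ of $\Delta_n$. Writing $P_k=u_ku_k^T$, we obtain $0=\tr(RP_k)=|u_k^Tx|^2-|u_k^Ty|^2$.
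\end{proof}

\subsection{Skew-symmetric matrices}
A matrix on $T$ with zero diagonal is singular unless $T$ has a perfect matching. Since $\exp(K)$ acts trivially on the kernel of $K$, we need $y-x$ to lie in the column space of $K$. We shall build this condition into the family. The weights of a matching will play the role that the potential played above.

Fix a maximum matching $\mu_0=\{a_1a_1',\dots,a_ra_r'\}$ as in Lemma~\ref{matching}. Let $N$ be the set of covered vertices, and write $a'$ for the partner of $a\in N$. Each vertex of $L=V\setminus N$ is a leaf whose neighbour is in $N$. Since $\mu_0$ has no augmenting path, at most one of $a_j$ and $a_j'$ has a neighbour in $L$, and we choose the labels so that $a_j'$ has none.

Let $V_j$ consist of $a_j$, $a_j'$ and the neighbours of $a_j$ in $L$. These sets partition $V$, and $V_j$ induces a star with centre $a_j$. Contracting the stars gives a tree $S$ on $\{1,\dots,r\}$. We identify its edge set $F$ with the set of edges of $T$ that have both ends in $N$ and are not in $\mu_0$.

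Fix $d\in\R^V$ with all entries positive, and let $(h,w)\in(0,\infty)^r\times[0,\infty)^F$. Write $h(a_j)=h(a_j')=h_j$. Define $z\in\R^V$ to be zero on $L$, and on $N$ by the recursion
\begin{equation}\label{recursion}
h(a)\,z_{a'}=d_a+\sum_{b\,:\,ab\in F}w_{ab}\,z_b\qquad(a\in N).
\end{equation}
A chain of dependencies in \eqref{recursion} follows a walk $a',a,b,b',\dots$ whose edges lie alternately in $\mu_0$ and in $F$. Such a walk never backtracks, so it is a path in $T$, and the recursion terminates. Thus $z$ is well defined, positive on $N$, and continuous in $(h,w)$.

Let $A=A(h,w)$ be the symmetric matrix with zero diagonal, supported on $T$, with entries
\begin{equation*}
A_{a_ja_j'}=h_j,\qquad A_{ab}=-w_{ab}\quad(ab\in F),\qquad A_{\ell a_j}=\frac{d_\ell}{z_{a_j}}\quad(\ell\in V_j\cap L).
\end{equation*}
Equation~\eqref{recursion} and the definition of $A_{\ell a_j}$ say precisely that
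\begin{equation}\label{range}
Az=d.
\end{equation}

\begin{lemma}\label{ratio}
There is a constant $\kappa$, depending only on $T$ and $d$, such that for all $(h,w)$ and every maximum matching $\mu$ of $T$,
\begin{equation*}
\prod_{ab\in\mu}|A_{ab}|\le\kappa\, h_1\cdots h_r.
\end{equation*}
\end{lemma}
\begin{proof}
As $T$ has no cycles and both matchings are maximum, the symmetric difference of $\mu$ and $\mu_0$ is a disjoint union of alternating paths of even length. Each of them has the form
\begin{equation*}
\ell,\ b_1,\ b_1',\ b_2,\ b_2',\ \dots,\ b_q,\ b_q',
\end{equation*}
where $\ell\in L$, the edges $b_ib_i'$ are in $\mu_0$, and the other edges are in $\mu$. The edges $b_i'b_{i+1}$ belong to $F$. Taking $a=b_i'$ in \eqref{recursion}, we find
\begin{equation*}
h(b_i)z_{b_i}\ge w_{b_i'b_{i+1}}z_{b_{i+1}}\quad(i<q),\qquad h(b_q)z_{b_q}\ge d_{b_q'}.
\end{equation*}
So the contribution of this path to the quotient $\prod_{ab\in\mu}|A_{ab}|/(h_1\cdots h_r)$ is
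\begin{equation*}
\frac{d_\ell}{z_{b_1}h(b_q)}\prod_{i=1}^{q-1}\frac{w_{b_i'b_{i+1}}}{h(b_i)}
\ \le\ \frac{d_\ell}{z_{b_1}h(b_q)}\prod_{i=1}^{q-1}\frac{z_{b_i}}{z_{b_{i+1}}}
\ =\ \frac{d_\ell}{h(b_q)z_{b_q}}\ \le\ \frac{d_\ell}{d_{b_q'}}.
\end{equation*}
We may take $\kappa=(\max_ad_a/\min_ad_a)^n$.
\end{proof}

\begin{lemma}\label{admissible}
Let $M(h,w)$ be the positive semidefinite square root of $A(h,w)^2$. This family is admissible with $m=2$, and $P_0d=0$ for all $(h,w)$.
\end{lemma}
\begin{proof}
The matrix $A$, and hence $M$, is block diagonal with respect to the sets $V_C$, where $C$ runs over the components of $S_w$. The $|C|$ edges of $\mu_0$ inside $V_C$ form a maximum matching of the subtree induced on $V_C$, since otherwise $\mu_0$ could be enlarged. Their weights are nonzero, so Lemma~\ref{charpoly} gives (A1) with $m=2$.

If $w=0$, then $z_{a_j}=d_{a_j'}/h_j$, so $A_{\ell a_j}=h_jd_\ell/d_{a_j'}$. The block of $A$ on $V_j$ is then $h_j$ times a fixed matrix, and (A2) follows.

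Suppose that $\lambda(h,w)$ lies in a given compact subset of $(0,\infty)^r$. Every $h_j$ and every $w_e$ is at most $\|A\|=\lambda_1$, so these numbers are bounded above. By Lemmas~\ref{charpoly} and \ref{ratio}, we have $\lambda_1\cdots\lambda_r\le\kappa'h_1\cdots h_r$ for a constant $\kappa'$. Hence each $h_j$ is also bounded away from zero, which proves (A3).

Finally, $M$ and $A$ have the same kernel, and it is orthogonal to $d$ by \eqref{range}.
\end{proof}

\begin{theorem}\label{scskew}
Let $r$ be the size of a maximum matching of $T$. Let $x,y\in\R^V$ be unit vectors and let $\lambda\in\Delta_r$. There are orthonormal vectors $u_1,v_1,\dots,u_r,v_r$ in $\R^V$ such that
\begin{enumerate}
\item[(a)] the matrix $K=\sum_{k=1}^r\lambda_k(v_ku_k^T-u_kv_k^T)$ is supported on $T$;
\item[(b)] $y-x$ lies in the span of $u_1,v_1,\dots,u_r,v_r$;
\item[(c)] $|(u_k+iv_k)^Tx|=|(u_k+iv_k)^Ty|$ for $1\le k\le r$.
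\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $d=y-x$ has positive entries. Use the family of Lemma~\ref{admissible}, and let $R=xx^T-yy^T$. Then $\tr R=0$. As $P_0x=P_0y$, we also have $P_0RP_0=0$. Theorem~\ref{inverse} gives $(h,w)$ with $\lambda(h,w)=\lambda$ and $\|P_kx\|=\|P_ky\|$ for all $k$.

Let $D$ be the diagonal matrix with entries $1$ on one colour class of $T$ and $-1$ on the other. Then $DA=-AD$. So $K=DA$ is skew-symmetric, is supported on $T$, and satisfies $K^2=-A^2=-M^2$. It follows that $K$ has the same kernel as $M$ and preserves the range of each $P_k$, which is a plane. Choose a unit vector $u_k$ in this plane and put $v_k=Ku_k/\lambda_k$. Then $u_k,v_k$ is an orthonormal basis of the plane, and $Kv_k=-\lambda_ku_k$. This proves (a). Part (b) holds because $P_0d=0$, and (c) is the equation $\|P_kx\|=\|P_ky\|$.

Next suppose only that $y-x$ has no zero entry. Choose a diagonal matrix $D'$ with entries $\pm1$ such that $D'(y-x)$ is positive. Apply the first case to $D'x$ and $D'y$, and multiply the resulting vectors by $D'$.

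For the general case, fix $x$ and $\lambda$. The orthonormal families $(u_1,v_1,\dots,u_r,v_r)$ form a compact set, and (a)--(c) are closed conditions on such a family together with $y$. So the set of unit vectors $y$ for which the theorem holds is closed. It contains every $y$ with $y_a\ne x_a$ for all $a$, and these vectors are dense in the unit sphere because $n\ge2$.
\end{proof}

\section{Perfect state transfer between arbitrary states}\label{pstsection}

Suppose that the eigenvalues in Theorem~\ref{scsym} are chosen linearly independent over the rationals. Then Kronecker's approximation theorem, applied as in \cite{GKSS,VZ}, shows that the walk from $x$ comes arbitrarily close to $y$. For exact transfer we shall adjust the spectrum to fit the phases. This idea was used by Karbach and Stolze \cite{KS} for mirror-symmetric chains, and by Kay \cite{K1}. In our setting the required phases themselves vary with the spectrum, so a fixed point argument is needed.

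\subsection{Matching the phases}
For $\lambda\in\R^r$, write $\exp(i\lambda)$ for the point of $\TT^r$ with coordinates $\exp(i\lambda_k)$.

\begin{lemma}\label{phases}
Let $Y$ be a semialgebraic set, and let $Z\subseteq Y\times\Delta_r\times\TT^r$ be a semialgebraic set that projects onto $Y\times\Delta_r$. Assume that $(\eta,\lambda,\zeta)\in Z$ implies $(\eta,\tau\lambda,\zeta)\in Z$ for all $\tau>0$. Then there is a constant $c$ such that, for every $\eta\in Y$, some $\lambda\in\Delta_r$ satisfies
\begin{equation*}
\|\lambda\|\le c\qquad\text{and}\qquad(\eta,\lambda,\exp(i\lambda))\in Z.
\end{equation*}
\end{lemma}
\begin{proof}
By Theorem~\ref{semialg}, there is a semialgebraic map $f\colon Y\times\Delta_r\to\TT^r$ with graph in $Z$, and a partition of $Y\times\Delta_r$ into finitely many semialgebraic pieces on each of which $f$ is continuous. Refine the partition so that the imaginary part of each $f_k$ has constant sign (positive, negative or zero) on each piece. Write $f=\exp(i\theta)$, where $\theta$ takes values in $(-\pi,\pi]^r$. Then $\theta$ is continuous on each piece. The pieces are determined by the signs of finitely many polynomials $Q_j(\eta,\lambda)$. Let $b$ be the sum of their degrees.

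Fix a closed ball $B_0\subset\Delta_r$ of positive radius. A nonzero real polynomial in $\lambda$ of degree at most $b$ has no zero on some closed ball of positive radius in $B_0$, and the same ball serves for all nearby polynomials. The unit sphere in the space of these polynomials is compact. So there is $\delta>0$ such that every nonzero polynomial of degree at most $b$ has no zero on some closed ball of radius $\delta$ in $B_0$. Put $\tau=2\pi\sqrt r/\delta$.

Now fix $\eta\in Y$, and consider the product of those polynomials $Q_j(\eta,\cdot)$ that are not identically zero. It has no zero on some closed ball $B\subseteq B_0$ of radius $\delta$, with centre $\lambda^0$, say. Every $Q_j(\eta,\cdot)$ has constant sign on $B$. Hence $\{\eta\}\times B$ lies in a single piece, and $\theta(\eta,\cdot)$ is continuous on $B$.

Choose $q\in\Z^r$ with $\|2\pi q-\tau\lambda^0\|\le\pi\sqrt r$. Since $\|\theta\|\le\pi\sqrt r$, the continuous map
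\begin{equation*}
\lambda\longmapsto\frac{2\pi q+\theta(\eta,\lambda)}{\tau}
\end{equation*}
sends $B$ into itself. By Brouwer's theorem it has a fixed point $\lambda^1$, and then $\exp(i\tau\lambda^1)=f(\eta,\lambda^1)$. The scaling hypothesis gives $(\eta,\tau\lambda^1,\exp(i\tau\lambda^1))\in Z$. Finally, $\tau\lambda^1$ lies in the bounded set $\tau B_0$, which does not depend on $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{transfer}}
Choose a spanning tree $T$ of $X$. It suffices to find matrices supported on $T$ whose norms are bounded in terms of $T$, since there are finitely many trees on $n$ vertices.

For part (1), let $Y$ be the set of pairs $(x,y)$ of unit vectors in $\C^V$. Let $Z$ consist of the points $((x,y),\lambda,\zeta)$ of $Y\times\Delta_n\times\TT^n$ for which there is an orthonormal basis $u_1,\dots,u_n$ of $\R^V$ such that $H=\sum_k\lambda_ku_ku_k^T$ is a Hamiltonian on $T$ and
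\begin{equation*}
u_k^Ty=\overline{\zeta_k}\,u_k^Tx\qquad(1\le k\le n).
\end{equation*}
This set is semialgebraic by Theorem~\ref{semialg}(a), and it is invariant under positive scaling of $\lambda$. By Theorem~\ref{scsym} it projects onto $Y\times\Delta_n$. For each $(x,y)$, Lemma~\ref{phases} therefore gives such an $H$ with $\|H\|\le c$ and $\zeta=\exp(i\lambda)$. Then
\begin{equation*}
\exp(-iH)x=\sum_{k=1}^n\overline{\zeta_k}\,(u_k^Tx)\,u_k=y.
\end{equation*}

For part (2), let $Y$ be the set of pairs of unit vectors in $\R^V$, and let $r$ be the size of a maximum matching of $T$. Let $Z$ consist of the points $((x,y),\lambda,\zeta)$ of $Y\times\Delta_r\times\TT^r$ for which there are orthonormal vectors $u_1,v_1,\dots,u_r,v_r$ satisfying (a) and (b) of Theorem~\ref{scskew} and
\begin{equation}\label{rotation}
(u_k+iv_k)^Ty=\zeta_k\,(u_k+iv_k)^Tx\qquad(1\le k\le r).
\end{equation}
Again $Z$ is semialgebraic and invariant under scaling, and it projects onto $Y\times\Delta_r$ by Theorem~\ref{scskew}. So for each $(x,y)$ we obtain such a matrix $K$ with $\|K\|\le c$ and $\zeta=\exp(i\lambda)$. From (a) we have
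\begin{equation*}
(u_k+iv_k)^TK=i\lambda_k(u_k+iv_k)^T.
\end{equation*}
By \eqref{rotation}, the real vectors $\exp(K)x$ and $y$ therefore have the same inner products with every $u_k$ and every $v_k$. If $u$ is orthogonal to all the $u_k$ and $v_k$, then $u^TK=0$, and (b) gives $u^T\exp(K)x=u^Tx=u^Ty$. Hence $\exp(K)x=y$.\qed

\subsection{Proof of Theorem~\ref{universal}}
The case $n=1$ is trivial. Let $n\ge2$, let $T$ be a spanning tree of $X$, and let $v$ and $p$ be given. Apply Theorem~\ref{transfer}(2) to $T$, with $x=\ee_v$ and $y_a=\sqrt{p_a}$. We obtain a skew-symmetric matrix $K$ supported on $T$ with $\exp(K)_{av}=\sqrt{p_a}$ for all $a$.

The matrix $iK$ is Hermitian with zero diagonal. By Lemma~\ref{gauge}, there is a diagonal unitary matrix $D$ such that $A=D(iK)D^{-1}$ is a weighted adjacency matrix of $T$, and so of $X$. Then $\exp(-iA)=D\exp(K)D^{-1}$, and \eqref{mixing} follows.\qed

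\section{Universal mixing with positive weights}\label{possection}

The definition in \cite{CFHRTW} allows an edge to have weight zero. For most target distributions this is not needed.

\begin{corollary}
Let $X$ be a connected graph with at least two vertices, and let $v\in V$.
\begin{enumerate}
\item If $X$ is a tree and $p_a>0$ for every leaf $a\ne v$, then \eqref{mixing} has a solution in which every edge has positive weight.
\item For any such $X$, the same conclusion holds for Lebesgue almost every probability distribution $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take a solution given by Theorem~\ref{universal}. If an edge $e$ had weight zero, then $p$ would vanish on the component of $X-e$ that does not contain $v$. This component contains a leaf of $X$, contrary to the hypothesis.

For (2), choose a spanning tree $T$, and let $B$ be the adjacency matrix of the graph formed by the remaining edges. For $w\in\R^{E(T)}$, let $A_w$ be the symmetric matrix with entries $w_e$ on the edges of $T$ and zeros elsewhere. Put
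\begin{equation*}
\Psi(w,\epsilon)=\Big(\big|\exp\big(-i(A_w+\epsilon B)\big)_{av}\big|^2\Big)_{a\in V}.
\end{equation*}
This is a smooth map into the hyperplane $\sum_ap_a=1$, which has dimension $n-1=|E(T)|$. By Sard's theorem, almost every distribution $p$ has full support and is a regular value of $\Psi(\cdot,0)$. For such a $p$, part (1) gives a positive vector $w$ with $\Psi(w,0)=p$. By the implicit function theorem, for every sufficiently small $\epsilon>0$ there is a positive vector $w'$ with $\Psi(w',\epsilon)=p$.
\end{proof}

In particular, for each vertex of a tree there is a positive weighting, with no potential, under which the walk from that vertex becomes exactly uniform.

The weighting must in general depend on the vertex, because of an eigenvector obstruction of the kind studied by Monterde \cite{Mo}. Suppose that $a$ and $b$ are leaves with a common neighbour. Every weighted adjacency matrix $A$ has a nonzero null vector $u$ supported on $\{a,b\}$, say with $|u_a|\ge|u_b|$. If the walk from $a$ is uniform at time $t$, then
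\begin{equation*}
|u_a|=|u^T\exp(-itA)\ee_a|\le\frac{2|u_a|}{\sqrt n}.
\end{equation*}
So when $n\ge5$, no single weighting serves for both $a$ and $b$.

\end{document}
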